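\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{mathptmx}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{Thm*}{Theorem*}
\newtheorem*{Def*}{Definition*}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Widths of harmonic functions and the Monge--Amp\`ere capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
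\maketitle

\begin{abstract}
We study Kolmogorov's problem on the strict asymptotics of widths and entropy for the bounded harmonic functions on a domain $D\subset\R^d$, $d\ge3$, restricted to a compact set $K$. In contrast with holomorphic functions, the general answer is negative. Every bounded domain contains a closed topological ball $K$ for which the asymptotics fail, by a factor as close to $2$ as we please. The answer is positive when $K$ and $D$ are sufficiently regular unions of balls centred on one hyperplane. Such sets need be neither convex nor rotationally symmetric, and the constant is a Monge--Amp\`ere capacity in $\C^{d-1}$. The eigenvalue asymptotics of the corresponding harmonic Toeplitz operators follow.

\medskip \noindent {\it Keywords:} Kolmogorov widths, metric entropy, harmonic function, Lie ball, Monge--Amp\`ere capacity, Toeplitz operator.

\medskip \noindent {\it 2020 MSC:} 41A46, 31B05, 32U20, 47B35
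\end{abstract}

\section{Introduction}

V.~Zakharyuta and S.~Nivoche proved, \cite{Z1}, \cite{Ni}, that
\begin{equation}\label{intro:hol}
\lim_{m\to\infty}\frac{-\log d_m}{m^{1/n}}=2\pi\left(\frac{n!}{\Cp(E,\Omega)}\right)^{1/n}
\end{equation}
where $E$ is a regular compact subset of a strictly hyperconvex domain $\Omega\subset\C^n$, $d_m$ is the $m$th Kolmogorov width in $C(E)$ of the holomorphic functions on $\Omega$ bounded by $1$, and $\Cp$ is the Monge--Amp\`ere capacity of E.~Bedford and B.~A.~Taylor, \cite{BT}.

The formula answers a question from Kolmogorov's work on entropy, \cite{KT}. Many authors contributed to the case of one variable, see \cite{ZS} and the survey \cite{Z1}. O.~Bandtlow and S.~Nivoche, \cite{BN}, proved \eqref{intro:hol} for every non-pluripolar $E$, and S.~Finski has recently taken up the problem in greater generality, \cite{Fi}. For holomorphic functions, then, no roughness of the compact set can destroy the limit.

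Kolmogorov's question can equally be asked for harmonic functions, whose spaces Zakharyuta studied in parallel with the holomorphic ones, \cite{Z2}. Let $K$ be a compact subset of a bounded domain $D\subset\R^d$, and put $n=d-1$. Let $d_m(K,D)$ be the widths in $C(K)$ of the harmonic functions on $D$ bounded by $1$, and let
$$
N(t;K,D):=\#\{m\ge0 : d_m(K,D)>e^{-t}\}.
$$
If $K$ has interior points this number is of order $t^n$. The problem is to decide whether $t^{-n}N(t;K,D)$ converges, and to find the limit. Widths of this kind control the instability of inverse problems, \cite{KRS}, and the cost of multiscale numerical methods, \cite{HMP}. For $d\ge3$ the published strict asymptotics known to us concern only configurations in which the variables separate. V.~Bruneau and G.~Raikov, \cite{BR}, treat the Hilbert space version for a ball and a rotationally invariant $K$, and leave other geometries for future work.

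We show that in general there is no limit.

\begin{Thm*}[Failure of the asymptotics]
Let $D\subset\R^d$, $d\ge3$, be a bounded domain and let $1<\theta<2$. There is a compact set $K\subset D$, homeomorphic to a closed ball and with $C^\infty$ boundary outside a Cantor set, such that
$$
0<\theta\,\liminf_{t\to\infty}\frac{N(t;K,D)}{t^n}\le\limsup_{t\to\infty}\frac{N(t;K,D)}{t^n}<\infty .
$$
The $\eps$-entropy, divided by $|\log\eps|^d$, fails to converge in the same way.
\end{Thm*}

This is Theorem~\ref{failure} in Section~\ref{sec:failure}. It has no analogue for Jordan domains in a disc, see Remark~\ref{rem:plane}.

We also give a class of pairs, described by arbitrary functions of $d-1$ variables, for which the limit exists. Let $\Pi$ be the hyperplane $x_d=0$.

\begin{Def*}[Flat condenser]
The pair $(K,D)$ is a \emph{flat condenser} if $D$ is a union of open balls centred on $\Pi$, the complement of $D$ is a union of closed balls of one radius, and $K$ is the union of a compact family of closed balls centred on $\Pi$.
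\end{Def*}

The condition on the complement holds if $D$ is convex or has $C^2$ boundary. The class contains nested ellipsoids that are symmetric about $\Pi$ with shortest axis normal to it, solid tori, and any $d-1$ balls inside a ball. The set $K$ may be the $r$-neighbourhood of any compact subset of $\Pi$. On replacing each ball by the Lie ball in $\C^n$ with the same centre and radius we obtain a compact set $\wt K$ and a domain $\wt D$.

\begin{Thm*}[Width theorem]
If $(K,D)$ is a flat condenser then
$$
\lim_{m\to\infty}\frac{-\log d_m(K,D)}{m^{1/n}}=2\pi\left(\frac{n!}{2\,\Cp(\wt K,\wt D)}\right)^{1/n}.
$$
\end{Thm*}

This is Theorem~\ref{width} in Section~\ref{sec:flat}, where the entropy is also computed.

The two theorems rest on one observation. A harmonic function is determined by its value $f$ and its normal derivative $g$ on $\Pi$, and these are two unconstrained holomorphic functions of $n$ variables. For a ball centred on $\Pi$, the size of the harmonic function on the ball is essentially the size of $(f,g)$ on the Lie ball, Theorem~\ref{cauchy}. A flat condenser therefore reduces to two copies of the holomorphic problem, whence the factor $2$. What has to be checked is that $\wt D$ is strictly hyperconvex, and this comes from a hidden convexity of the complement of $D$.

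A subset of $\Pi$, on the other hand, detects $f$ but not $g$. A finite net at height $h$ above $\Pi$ detects $g$ for $\log(1/h)\ll t\le1/h$, and becomes negligible as $t\to\infty$. When $d\ge3$ thin tubes are negligible too, so a sequence of such nets can be joined into a topological ball. The count then alternates between one copy of the holomorphic problem and two. Widely separated scales are used in a similar way to build irregular measures in the theory of orthogonal polynomials, \cite{ST}.

\medskip The proof of the width theorem applies to $L_2$-norms, and extends the result of \cite{BR} mentioned above.

\begin{Thm*}[Harmonic Toeplitz operators]
Let $(K,D)$ be a flat condenser, and let $T$ be the Toeplitz operator with symbol $\chi_K$ on the square integrable harmonic functions in $D$. The number of eigenvalues of $T$ exceeding $\lambda$ is asymptotic, as $\lambda\to0$, to
$$
\frac{2\,\Cp(\wt K,\wt D)}{n!\,(4\pi)^n}\,|\log\lambda|^n .
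$$
\end{Thm*}

This is a case of Corollary~\ref{toeplitz}.

\medskip Theorem* 1 settles the problem for general compact sets and for topological balls. We do not settle it for all pairs with smooth boundaries. Our counterexample is irregular along a Cantor set, and Theorem* 2 needs a mirror symmetry.

\section{Preliminaries}

\begin{notation}
Throughout $d\ge3$ and $n=d-1$. We write $x=(x',x_d)$ and identify $\Pi$ with $\R^n$. Functions are complex valued and $\|u\|_F:=\sup_F|u|$. The spaces of bounded harmonic and bounded holomorphic functions are $h^\infty(D)$ and $H^\infty(\Omega)$. The letter $C$ denotes a constant that may change at each occurrence.
\end{notation}

The \emph{Kolmogorov widths} of a compact operator $T:X\to Y$ between Banach spaces are
$$
d_m(T):=\inf_{\dim V\le m}\ \sup_{\|x\|\le1}\dist(Tx,V),\qquad m\ge0,
$$
where $V$ runs over subspaces of $Y$. Let $N(t,T)$ be the number of widths greater than $e^{-t}$. Let $H(t,T)$ be the logarithm of the least number of balls of radius $e^{-t}$ that cover the image of the unit ball. Set
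$$
\overline\gamma(T):=\limsup_{t\to\infty}t^{-n}N(t,T),\qquad \underline\gamma(T):=\liminf_{t\to\infty}t^{-n}N(t,T).
$$
We write $\gamma(T)$ when the two agree. For $0<\gamma<\infty$, the relation $\gamma(T)=\gamma$ is equivalent to $-\log d_m(T)\sim(m/\gamma)^{1/n}$.

We use four standard facts, see \cite{Pi}. The last two follow from Auerbach's lemma.
\begin{enumerate}[(W1)]
\item $d_m(ATB)\le\|A\|\|B\|d_m(T)$ and $d_m(T+S)\le d_m(T)+\|S\|$.
\item If $\|Tx\|\ge\lambda\|x\|$ on a subspace of dimension $m+1$, then $d_m(T)\ge\lambda$.
\item If $\|Tx\|\le\lambda\|x\|$ on a closed subspace of codimension $m$, then $d_m(T)\le(m+2)\lambda$.
\item There is $T'$ of rank at most $m$ with $\|T-T'\|\le(m+2)d_m(T)$.
\end{enumerate}

\begin{lemma}\label{counts}
Suppose $\overline\gamma(T)<\infty$.
\begin{enumerate}[(i)]
\item If $S$ is an operator on $X$ with $\|Sx\|\le C\|Tx\|$ for all $x$, then $\overline\gamma(S)\le\overline\gamma(T)$ and $\underline\gamma(S)\le\underline\gamma(T)$.
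\item If $\gamma(T)$ exists then $\gamma(T\oplus T)=2\gamma(T)$.
\item $H(t,T)=2\int_0^tN(s,T)\,ds+O(t^n\log t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Apply (W3) to $S$ on the kernel of the operator $T'$ of (W4). This gives $d_m(S)\le C(m+2)^2d_m(T)$. Hence $N(t-C\log t,S)\le N(t,T)$ for large $t$.

(ii), (iii) Fix a large $t$ and put $M:=N(3t,T)=O(t^n)$. By (W4) there is $T'$ of rank at most $M$ with $\|T-T'\|\le e^{-2t}$. Auerbach's lemma provides a projection onto the range of $T'$, and a right inverse of the quotient map $X\to X/\ker T'$, of norms at most $M+1$. By John's theorem these two finite dimensional spaces are within a factor $\sqrt M$ of Euclidean spaces. So there is a positive diagonal operator $\Sigma$, on a Euclidean space of dimension at most $M$, with $T'=A\Sigma B$ and $\Sigma=A'T'B'$, where $A,B,A',B'$ have norms $t^{O(1)}$. Consequently
$$
N(s-C\log t,\Sigma)\le N(s,T)\le N(s+C\log t,\Sigma),\qquad 0\le s\le3t/2 .
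$$
The same inequalities hold for $T\oplus T$ and $\Sigma\oplus\Sigma$, and with $H$ in place of $N$. Now $N(s,\Sigma\oplus\Sigma)=2N(s,\Sigma)$, which gives (ii). If $\sigma_j$ are the entries of $\Sigma$, a comparison of volumes of complex ellipsoids gives
$$
H(s,\Sigma)=2\sum_j(s+\log\sigma_j)_++O(M)=2\int_{-\infty}^sN(s',\Sigma)\,ds'+O(M).
$$
Since $\sigma_j\le t^{O(1)}$, (iii) follows.
\end{proof}

We denote the restriction operators by
$$
J_{K,D}:h^\infty(D)\to C(K),\qquad \wt J_{E,\Omega}:H^\infty(\Omega)\to C(E).
$$
Thus $N(t;K,D)=N(t,J_{K,D})$.

For pluripotential theory we refer to \cite{BT} and \cite{Kl}. With $dd^c=2i\partial\bar\partial$, the capacity of a compact subset $E$ of a bounded domain $\Omega\subset\C^n$ is
$$
\Cp(E,\Omega):=\sup\left\{\int_E(dd^cv)^n : v\text{ plurisubharmonic in }\Omega,\ -1\le v\le0\right\}.
$$
It increases with $E$ and decreases with $\Omega$. The domain $\Omega$ is \emph{strictly hyperconvex} if $\Omega=\{\varrho<0\}$ for a continuous plurisubharmonic exhaustion function $\varrho:W\to(-\infty,1)$ of a bounded domain $W$.

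In that case the regularised relative extremal function $u$ of $E$ is plurisubharmonic, with $-1\le u\le0$, and equals $-1$ on the interior of $E$. It dominates every negative plurisubharmonic function that is at most $-1$ on $E$, and $\int_\Omega(dd^cu)^n=\Cp(E,\Omega)$. The \emph{comparison principle} states that
$$
\int_{\{w<v\}}(dd^cv)^n\le\int_{\{w<v\}}(dd^cw)^n
$$
for bounded plurisubharmonic $v,w$ with $\liminf(w-v)\ge0$ at the boundary.

We use \eqref{intro:hol} in the following form, \cite{BN}, see also \cite{Z1}, \cite{Ni}.

\begin{theorem}\label{holo}
If $E$ is a non-pluripolar compact subset of a strictly hyperconvex domain $\Omega\subset\C^n$, then
$$
\gamma(\wt J_{E,\Omega})=\frac{\Cp(E,\Omega)}{n!\,(2\pi)^n}.
$$
\end{theorem}

\section{A theorem on Cauchy data}

For $z=x+iy\in\C^d$ write $z^2=\sum z_j^2$. The isotropic cone with vertex $z$ meets $\R^d$ in the set
$$
S(z):=\{p\in\R^d:(z-p)^2=0\}=\{x+v:|v|=|y|,\ v\perp y\},
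$$
which depends continuously on $z$ in the Hausdorff metric. The \emph{Lie norm}
$$
L(z):=\max_{p\in S(z)}|p|=\left(|x|^2+|y|^2+2|x\wedge y|\right)^{1/2}
$$
is a complex norm on $\C^d$, with $|z|\le L(z)\le\sqrt2|z|$, see \cite{Av}. The minimum of $|p|$ over $S(z)$ is obtained by changing the sign of $|x\wedge y|$, and the product of the maximum and the minimum is $|z^2|$. Hence
\begin{equation}\label{distance}
|(z-b)^2|=L(z-b)\,\dist(b,S(z)),\qquad b\in\R^d .
\end{equation}
We regard $\C^n$ as the subspace $z_d=0$. For $a\in\Pi$ the \emph{Lie ball} associated with $B(a,r)\subset\R^d$ is
$$
\wt B(a,r):=\{z\in\C^n:L(z-a)<r\}=\{z\in\C^n:S(z)\subset B(a,r)\}.
$$
It is convex and invariant under complex conjugation.

The first lemma is classical, \cite{Si}, \cite{Av}.

\begin{lemma}\label{extend}
Every $u\in h^\infty(B(0,r))$ extends holomorphically to $\{z\in\C^d:L(z)<r\}$. For $\theta<1$ the extension is bounded by $C(d,\theta)\|u\|_{B(0,r)}$ on $\{L\le\theta r\}$.
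\end{lemma}
\begin{proof}
Use the Poisson formula on the sphere $|p|=r':=(1+\theta)r/2$. By \eqref{distance} the factor $((z-p)^2)^{-d/2}$ of the kernel has a holomorphic branch on the convex set $\{L<r'\}$. For $L(z)\le\theta r$ we have $|(z-p)^2|\ge(r'-\theta r)^2$.
\end{proof}

The \emph{Cauchy data} of $u$ are $f:=u(\cdot,0)$ and $g:=\partial_du(\cdot,0)$. If $\Delta'$ is the Laplacian on $\Pi$, the Taylor expansion of a harmonic function in $x_d$ reads
\begin{equation}\label{CK}
u=\sum_{j\ge0}(-1)^j\left(\frac{x_d^{2j}}{(2j)!}\Delta'^jf+\frac{x_d^{2j+1}}{(2j+1)!}\Delta'^jg\right).
\end{equation}
So the Cauchy data on an open subset of $\Pi$ determine a harmonic function on a connected open set. For polynomials $f,g$ the formula defines a harmonic polynomial. In particular the space $\mathcal H_k$ of harmonic polynomials of degree at most $k$ has dimension asymptotic to $2k^n/n!$.

\begin{lemma}\label{rellich}
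Let $u$ be a homogeneous harmonic polynomial of degree $k$ with Cauchy data $f,g$, and let $B':=B(0,1)\cap\Pi$. Then
$$
\|u\|_{B(0,1)}\le C(1+k)^{(d+1)/2}\left(\|f\|_{B'}+\|g\|_{B'}\right).
$$
\end{lemma}
\begin{proof}
We may take $u$ real. Let $B_+$ and $S_+$ be the upper halves of the unit ball and sphere. Put $I:=\int_{S_+}x_du^2$, $F:=\int_{B'}f^2$ and $m:=2k+d-1$.

The Rellich field $|\nabla u|^2e_d-2\partial_du\,\nabla u$ has zero divergence. Its flux out of $B_+$ gives
$$
\int_{S_+}\left(x_d|\nabla u|^2-2k\,u\,\partial_du\right)=\int_{B'}\left(|\nabla'f|^2-g^2\right).
$$
Both $x_d|\nabla u|^2$ and $u\,\partial_du$ are homogeneous of degree $2k-1$, so their integrals over $S_+$ are $m$ times their integrals over $B_+$. By Green's formula,
$$
\int_{B_+}x_d|\nabla u|^2=\frac12\int_{B_+}x_d\Delta(u^2)=\frac{(2k-1)I+F}2,\qquad \int_{B_+}2u\,\partial_du=I-F .
$$
Substitution gives $\frac m2\left((2k+1)F-I\right)=\int_{B'}(|\nabla'f|^2-g^2)$. Hence
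$$
I\le(2k+1)F+\frac2m\int_{B'}g^2 .
$$
The same bound holds on the lower hemisphere.

On great circles $u$ is a trigonometric polynomial of degree at most $k$. By Bernstein's inequality $|u|$ is at least half its maximum on some spherical cap of radius $1/(2k+2)$. The integral of $|x_d|$ over such a cap is at least $C^{-1}(1+k)^{-d}$, and the lemma follows.
\end{proof}

The next result belongs to the circle of ideas of Kiselman's continuation theorems, \cite{Ki}, and is probably known to specialists. We need it with bounds.

\begin{theorem}\label{cauchy}
Let $a\in\Pi$, $r>0$ and $0<\theta<1$. With a constant $C$ depending only on $d$ and $\theta$, the following hold.
\begin{enumerate}[(i)]
\item The Cauchy data of $u\in h^\infty(B(a,r))$ extend holomorphically to $\wt B(a,r)$, and
$$
\|f\|_{\wt B(a,\theta r)}+r\|g\|_{\wt B(a,\theta r)}\le C\|u\|_{B(a,r)}.
$$
\item Any $f,g\in H^\infty(\wt B(a,r))$ are the Cauchy data of a unique harmonic function $u$ on $B(a,r)$, and
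$$
\|u\|_{B(a,\theta r)}\le C\left(\|f\|_{\wt B(a,r)}+r\|g\|_{\wt B(a,r)}\right).
$$
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $a=0$ and $r=1$. Part (i) follows from Lemma~\ref{extend} and Cauchy's estimate in $z_d$.

For (ii) expand $f=\sum f_k$ and $g=\sum g_k$ in homogeneous polynomials. If $x'\in B'$ then the disc $\{\zeta x':|\zeta|\le1\}$ lies in $\wt B(0,1)$. Hence $\|f_k\|_{B'}\le\|f\|_{\wt B(0,1)}$, and likewise for $g_k$. Let $u_k$ be the harmonic polynomial with data $(f_k,g_{k-1})$, where $g_{-1}=0$. It is homogeneous of degree $k$, so by Lemma~\ref{rellich}
$$
\|u_k\|_{B(0,\theta)}\le C(1+k)^{(d+1)/2}\theta^k\left(\|f\|_{\wt B(0,1)}+\|g\|_{\wt B(0,1)}\right).
$$
The series $u=\sum u_k$ therefore converges locally uniformly in $B(0,1)$ and has the required properties.
\end{proof}

\section{Flat condensers and the Monge--Amp\`ere capacity}\label{sec:flat}

\begin{definition}
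A compact set $K$ and a bounded domain $D\supset K$ form a \emph{flat condenser} if:
\begin{enumerate}[(a)]
\item $D$ is a union of open balls centred on $\Pi$;
\item $\R^d\setminus D$ is a union of closed balls of some fixed radius $r_0>0$;
\item $K=\bigcup_{(a,r)\in\mathcal F}\overline{B(a,r)}$ for a non-empty compact set $\mathcal F\subset\Pi\times(0,\infty)$.
\end{enumerate}
We then put
$$
\wt D:=\{z\in\C^n:S(z)\subset D\},\qquad \wt K:=\bigcup_{(a,r)\in\mathcal F}\overline{\wt B(a,r)}.
$$
\end{definition}

\begin{theorem}[Width theorem]\label{width}
If $(K,D)$ is a flat condenser then
$$
\gamma(J_{K,D})=\frac{2\,\Cp(\wt K,\wt D)}{n!\,(2\pi)^n},\qquad
\lim_{t\to\infty}\frac{H(t,J_{K,D})}{t^d}=\frac{4\,\Cp(\wt K,\wt D)}{d!\,(2\pi)^n}.
$$
\end{theorem}

In particular the capacity does not depend on the choice of $\mathcal F$. The proof follows three lemmas about $\wt D$.

\subsection{Properties of the complex condenser}

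\begin{lemma}\label{union}
The set $\wt D$ is the union of the Lie balls $\wt B(a,r)$ with $a\in\Pi$ and $B(a,r)\subset D$. It is a bounded domain.
\end{lemma}
\begin{proof}
Each such Lie ball lies in $\wt D$. For the converse, let $\ell(p):=(p',|p|^2)$. This map identifies mirror images, and sends $\R^d$ onto the convex set $P:=\{(\xi,s):s\ge|\xi|^2\}$. The balls centred on $\Pi$ are exactly the non-empty preimages of half-spaces $\{s<2a\cdot\xi+c\}$. By (a) the set $Z:=\ell(\R^d\setminus D)$ is the intersection of $P$ with closed half-spaces, so it is closed and convex.

For $z\in\C^n$ the expression $(z-p)^2=z^2-2z\cdot p'+|p|^2$ is an affine function of $\ell(p)$. So $\ell(S(z))$ is compact and convex. If $S(z)\subset D$ it is disjoint from $Z$, and there is a real affine function $\lambda$ that is negative on $\ell(S(z))$ and positive on $Z$.

As $D$ is bounded, $Z$ contains $(\xi,s)$ for every $\xi$ and all large $s$. The coefficient of $s$ in $\lambda$ is therefore non-negative. It is not zero, for otherwise $\lambda$ would be positive everywhere. Hence $\ell^{-1}\{\lambda<0\}$ is a ball centred on $\Pi$ that contains $S(z)$ and lies in $D$.

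Finally $D\cap\Pi$ is the projection of $D$ on $\Pi$, so it is connected. It lies in $\wt D$ and meets each of the Lie balls.
\end{proof}

Let $\mathcal B:=\{b\in\R^d:\dist(b,D)\ge r_0\}$. By (b), $D=\{p:\dist(p,\mathcal B)>r_0\}$. Define
$$
\rho(z):=\log\frac{r_0}{\dist(S(z),\mathcal B)},\qquad z\in\C^n ,
$$
so that $\wt D=\{\rho<0\}$. Fix $z_0\in\wt D$. For $\rho(z_0)<s<1$ let $\Omega_s$ be the component of $\{\rho<s\}$ containing $z_0$. Then $\Omega_0=\wt D$, and $\Omega_s$ increases to $\wt D$ as $s\uparrow0$.

\begin{lemma}\label{hyperconvex}
The function $\rho$ is a continuous plurisubharmonic exhaustion of the bounded open set $W:=\{\rho<1\}$. Each $\Omega_s$ is strictly hyperconvex.
\end{lemma}
\begin{proof}
Continuity follows from that of $S(z)$. The set $\mathcal B$ contains the exterior of a large ball, so $L$ is bounded on $W$. The sets $\{\rho\le s\}$, $s<1$, are thus compact. By \eqref{distance},
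$$
\rho(z)=\log r_0+\sup_{b\in\mathcal B}\left(\log L(z-b)-\log|(z-b)^2|\right).
$$
The logarithm of a norm is plurisubharmonic, and $(z-b)^2$ is holomorphic without zeros on $W$. So $\rho$ is a continuous supremum of plurisubharmonic functions.

On the component of $W$ containing $z_0$, define $\varrho:=\rho$ in $\Omega_s$ and $\varrho:=\max(\rho,s)$ elsewhere. This function is continuous and is plurisubharmonic off $\partial\Omega_s$. It dominates $\rho$ and equals it on $\partial\Omega_s$, so the sub-mean inequality holds there too. The function $(\varrho-s)/(1-s)$ shows that $\Omega_s$ is strictly hyperconvex.
\end{proof}

For real $\eps$ put
$$
\wt K_\eps:=\bigcup_{(a,r)\in\mathcal F}\overline{\wt B(a,e^\eps r)}.
$$
These sets are compact and have interior points. Fix $\eta>0$ so small that $\overline{B(a,e^\eta r)}\subset D$ for all $(a,r)\in\mathcal F$. Then $\wt K_\eta\subset\wt D$, and $\wt K_\eta\subset\Omega_{-\eps}$ for small $\eps>0$.

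\begin{lemma}\label{continuity}
As $\eps\downarrow0$, both $\Cp(\wt K_{-\eps},\Omega_\eps)$ and $\Cp(\wt K_\eps,\Omega_{-\eps})$ tend to $\Cp(\wt K,\wt D)$.
\end{lemma}
\begin{proof}
By monotonicity $\Cp(\wt K,\wt D)$ lies between the two capacities. We show that their ratio tends to $1$.

Let $u$ be the regularised extremal function of $\wt K_{-\eps}$ in $\Omega_\eps$. Choose $\kappa>0$ with $\rho\le-\kappa$ on $\wt K$. Then $u\ge(\rho-\eps)/\kappa$, so $\liminf u\ge-2\eps/\kappa$ at $\partial\Omega_{-\eps}$.

For $(a,r)\in\mathcal F$ the supremum of $u$ over $\wt B(a,e^sr)$ is a convex function of $s$, by the three circles theorem on the complex lines through $a$. It equals $-1$ at $s=-\eps$ and is at most $0$ at $s=\eta$. Taking $s=2\eps$ we find $u\le-1+3\eps/\eta$ on $\wt K_\eps$.

Put $\delta:=\max(2\eps/\kappa,3\eps/\eta)$ and $w:=(u+\delta)/(1-3\delta)$. Let $v$ be plurisubharmonic on $\Omega_{-\eps}$ with $-1\le v\le0$. Then $w<v$ on $\wt K_\eps$, and $\liminf(w-v)\ge0$ at $\partial\Omega_{-\eps}$. By the comparison principle,
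$$
\int_{\wt K_\eps}(dd^cv)^n\le\int_{\Omega_\eps}(dd^cw)^n=(1-3\delta)^{-n}\,\Cp(\wt K_{-\eps},\Omega_\eps).
$$
Take the supremum over $v$.
\end{proof}

\subsection{Proof of Theorem~\ref{width}}

Fix a small $\eps>0$.

\emph{Upper bound.} Let $u\in h^\infty(D)$. By Theorem~\ref{cauchy}(i) its Cauchy data extend to each Lie ball of Lemma~\ref{union}. If two of these Lie balls meet, their intersection is convex, open and invariant under conjugation. It therefore contains an open subset of $\Pi$, and the two extensions agree on it. So $f$ and $g$ are holomorphic on $\wt D$.

The closure of $\Omega_{-\eps}$ is a compact subset of $\wt D$. It is covered by finitely many sets $\wt B(a,\theta r)$ with $\overline{B(a,r)}\subset D$ and $\theta<1$. Hence
$$
\mathcal C:h^\infty(D)\to H^\infty(\Omega_{-\eps})^2,\qquad \mathcal Cu:=(f,g),
$$
is bounded. Theorem~\ref{cauchy}(ii), applied to the balls $B(a,e^\eps r)$ with $(a,r)\in\mathcal F$, gives
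\begin{equation}\label{upper}
\|u\|_K\le C\left(\|f\|_{\wt K_\eps}+\|g\|_{\wt K_\eps}\right).
\end{equation}
From (W1), Lemma~\ref{counts}, Lemma~\ref{hyperconvex} and Theorem~\ref{holo} we obtain
$$
\overline\gamma(J_{K,D})\le2\gamma(\wt J_{\wt K_\eps,\Omega_{-\eps}})=\frac{2\,\Cp(\wt K_\eps,\Omega_{-\eps})}{n!\,(2\pi)^n}.
$$

\emph{Lower bound.} Choose $\beta>0$ with $r_0-\beta>r_0e^{-\eps}$. If $a\in\Pi$ and $B(a,r)\subset D$, then $B(a,r+\beta)$ is at distance at least $r_0-\beta$ from $\mathcal B$. So $\rho<\eps$ on $\wt B(a,r+\beta)$. This Lie ball is connected and meets $\wt D$, and hence it lies in $\Omega_\eps$.

Let $f,g\in H^\infty(\Omega_\eps)$. Theorem~\ref{cauchy}(ii) gives a harmonic function with these data on each such ball $B(a,r)$. Its bound is uniform, since $r$ is bounded and so $r/(r+\beta)$ stays away from $1$. If two of the balls meet, their intersection is convex and meets $\Pi$, and the two functions agree there. We obtain a bounded operator
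$$
\mathcal E:H^\infty(\Omega_\eps)^2\to h^\infty(D).
$$
The radii in $\mathcal F$ are bounded below. So Theorem~\ref{cauchy}(i), applied to the balls of $\mathcal F$, gives
\begin{equation}\label{lower}
\|f\|_{\wt K_{-\eps}}+\|g\|_{\wt K_{-\eps}}\le C\|\mathcal E(f,g)\|_K .
\end{equation}
As before it follows that
$$
\underline\gamma(J_{K,D})\ge2\gamma(\wt J_{\wt K_{-\eps},\Omega_\eps})=\frac{2\,\Cp(\wt K_{-\eps},\Omega_\eps)}{n!\,(2\pi)^n}.
$$

Let $\eps\downarrow0$ and use Lemma~\ref{continuity}. This proves the first formula. The second follows from Lemma~\ref{counts}(iii). \qed

\subsection{Corollaries and examples}

Let $h^2(D)$ be the subspace of harmonic functions in $L_2(D)$. The \emph{Toeplitz operator} $T_V$ is the compression to $h^2(D)$ of multiplication by $V$.

\begin{corollary}\label{toeplitz}
Let $(K,D)$ be a flat condenser. Let $V\ge0$ be bounded and measurable, vanish off $K$, and have a positive lower bound on each compact subset of the interior of $K$. Then the eigenvalues $\lambda_j$ of $T_V$ satisfy
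$$
\#\{j:\lambda_j>\lambda\}\sim\frac{2\,\Cp(\wt K,\wt D)}{n!\,(4\pi)^n}\,|\log\lambda|^n,\qquad\lambda\downarrow0 .
$$
\end{corollary}
\begin{proof}
We have $T_V=J^*J$, where $J:h^2(D)\to L_2(V\,dx)$ is restriction. The number in question is therefore $N(\frac12|\log\lambda|,J)$.

By the mean value property $\mathcal C$ is bounded on $h^2(D)$, and $\mathcal E$ is clearly bounded into $h^2(D)$. The same property shows that the norm of a harmonic function in $L_2(V\,dx)$ controls its supremum on the balls $B(a,e^{-\eps/2}r)$, $(a,r)\in\mathcal F$. So \eqref{upper} and \eqref{lower} hold with this norm in place of $\|\cdot\|_K$. The proof of Theorem~\ref{width} now gives $\gamma(J)=\gamma(J_{K,D})$.
\end{proof}

\begin{example}[Balls]
For concentric balls of radii $r<R$ the extremal function is $\max(\log(L/R)/\log(R/r),-1)$, and the capacity is $(2\pi/\log(R/r))^n$. We recover
$$
N(t;K,D)\sim\frac2{n!}\left(\frac t{\log(R/r)}\right)^n,
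$$
in agreement with the dimension of $\mathcal H_k$. Any $d$ points of $\R^d$ lie on a hyperplane. So Theorem~\ref{width} also covers any $d-1$ closed balls inside an open ball.
\end{example}

\begin{example}[Ellipsoids]
Consider the ellipsoid $\langle Ay,y\rangle\le1$, where $A=\mathrm{diag}(a_j^{-2})$ and $a_d=\min_ja_j$. For a boundary point $x$ let $c:=x-a_d^2Ax$, which lies on $\Pi$, and let $r:=|x-c|$. Then
$$
|y-c|^2-r^2=|y-x|^2+2a_d^2\langle y-x,Ax\rangle\ge a_d^2\left(\langle Ay,y\rangle-1\right).
$$
So $B(c,r)$ is inscribed in the ellipsoid. Its closure contains the chord from $x$ to the mirror image of $x$. Hence any two nested ellipsoids that are symmetric about $\Pi$, each with a shortest axis normal to $\Pi$, form a flat condenser. They need not be concentric or confocal.
\end{example}

\begin{example}[Tubular neighbourhoods]
Let $D$ be the $R$-neighbourhood of a convex subset of $\Pi$. Alternatively, let it be a thin neighbourhood of a smooth connected closed submanifold of $\Pi$, such as a solid torus. Let $K\subset D$ be the closed $r$-neighbourhood of any compact subset of $\Pi$. Then $(K,D)$ is a flat condenser.
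\end{example}

\section{A topological ball without asymptotics}\label{sec:failure}

\begin{theorem}\label{failure}
Let $D\subset\R^d$ be a bounded domain and let $1<\theta<2$. There is a compact set $K\subset D$, homeomorphic to a closed ball and with $C^\infty$ boundary outside a Cantor set, such that
$$
0<\theta\,\underline\gamma(J_{K,D})\le\overline\gamma(J_{K,D})<\infty .
$$
The same inequalities hold for the lower and upper limits of $t^{-d}H(t,J_{K,D})$.
\end{theorem}

The statement is invariant under translations and dilations. So we may assume that
$$
B(0,R)\subset D\subset B(0,AR),
$$
where $A$ is fixed and $R$ is as large as we wish. The set $K$ will lie in the cube $Q:=[-1,2]^d$. In this section constants $C$ depend only on $d$ and $A$.

Take any orthonormal coordinates centred at a point of $Q$. By Lemma~\ref{extend} and Cauchy's estimates, the Taylor coefficients of $u\in h^\infty(D)$ satisfy
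\begin{equation}\label{taylor}
|c_\alpha|\le C(C/R)^{|\alpha|}\|u\|_D .
\end{equation}

\subsection{Planes, tubes and nets}

For $F\subset D$ let $G(t,F)$ be the least codimension of a closed subspace of $h^\infty(D)$ on which $\|u\|_F\le e^{-t}\|u\|_D$. By intersecting subspaces,
$$
G(t,F\cup F')\le G(t,F)+G(t,F').
$$
We write $F^\delta$ for the open $\delta$-neighbourhood of $F$.

\begin{lemma}\label{thin}
For $R$ large:
\begin{enumerate}[(i)]
\item $\limsup_{t\to\infty}t^{-n}G(t,Q\cap\Pi)\le\dfrac1{n!\,\log^n(R/C)}$;
\item $\limsup_{t\to\infty}t^{-n}G(t,I^\delta)\le\dfrac2{\log^{d-2}(1/\delta)}$ for every segment $I\subset Q$ and $0<\delta<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Expand at the origin, and require $c_\alpha=0$ whenever $\alpha_d=0$ and $|\alpha|\le k$. These are $\binom{k+n}n$ conditions. By \eqref{taylor} they imply $\|u\|_{Q\cap\Pi}\le C(C/R)^k\|u\|_D$.

(ii) Take the origin on $I$ and the first axis along $I$. Let $\mathcal A$ be the set of $\alpha$ with $|\alpha|\le k$ and $|\alpha|-\alpha_1\le l$. Require $c_\alpha=0$ for those $\alpha\in\mathcal A$ with $\alpha_d\le1$. These are at most $2(k+1)(l+1)^{d-2}$ conditions.

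For $\alpha_d\ge2$ the Laplace equation reads
$$
\alpha_d(\alpha_d-1)c_\alpha=-\sum_{i<d}(\alpha_i+2)(\alpha_i+1)c_{\alpha-2e_d+2e_i}.
$$
If $\alpha\in\mathcal A$ then so are the indices on the right. By induction on $\alpha_d$, all $c_\alpha$ with $\alpha\in\mathcal A$ vanish.

For $R$ large and $x\in I^\delta$, \eqref{taylor} gives $|c_\alpha x^\alpha|\le Ce^{-2|\alpha|}\delta^{|\alpha|-\alpha_1}\|u\|_D$. Summing over $\alpha\notin\mathcal A$,
$$
\|u\|_{I^\delta}\le C(e^{-k}+\delta^l)\|u\|_D .
$$
So we may take $k\sim t$ and $l\sim t/\log(1/\delta)$.
\end{proof}

Let $E_1\subset[0,1]$ be a Cantor set of measure $1/2$, obtained by successively removing middle intervals. Put $E:=E_1^n\subset\Pi$. At generation $q$ the set $E$ is covered by $2^{qn}$ disjoint closed cubes of side at most $2^{-q}$. Let $x_c\in E$ be the corner of the cube $c$ nearest the origin, and let $X_q$ be the set of these corners.

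\begin{lemma}\label{nets}
For each $0<h\le1$ there is $q(h)$ such that, if $q\ge q(h)$ and $1\le k\le1/h$, then
$$
\|u\|_D\le Ch^{-1}(CR)^k\|u\|_{E\cup(X_q\times\{h\})},\qquad u\in\mathcal H_k .
$$
\end{lemma}
\begin{proof}
Write $|p|_1$ for the sum of the moduli of the coefficients of a polynomial $p$. Choose $y_0<\dots<y_k$ in $E_1$ so that $E_1\cap[0,y_i]$ has measure $i/(2k)$. Then $|y_i-y_j|\ge|i-j|/(2k)$. The Lagrange polynomials $\ell_i$ for these nodes satisfy
$$
\sum_{i=0}^k|\ell_i|_1\le\sum_{i=0}^k\frac{2^k(2k)^k}{i!\,(k-i)!}=\frac{(8k)^k}{k!}\le(8e)^k .
$$
Interpolating in each variable, we find $|p|_1\le(8e)^{nk}\|p\|_E$ for every polynomial $p$ on $\Pi$ of degree at most $k$.

On $[0,1]^n$ we have $\sum_i|\partial_ip|\le k|p|_1$. Hence $\|p\|_E\le\|p\|_{X_q}+2^{-q}k|p|_1$. Choose $q(h)$ so that $2^{-q(h)}k(8e)^{nk}\le1/2$ for all $k\le1/h$. Then
$$
|p|_1\le2(8e)^{nk}\|p\|_{X_q},\qquad q\ge q(h).
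$$

Let $u\in\mathcal H_k$ have Cauchy data $f,g$. We have just bounded $|f|_1$ and $|u(\cdot,h)|_1$ by $C^k$ times the norm on the right of the lemma. Since $|\Delta'p|_1\le k^2|p|_1$ and $hk\le1$, formula \eqref{CK} at $x_d=h$ gives
$$
(2-\sinh1)\,h|g|_1\le|u(\cdot,h)|_1+\cosh1\,|f|_1 .
$$
This bounds $h|g|_1$ in the same way. Finally \eqref{CK} gives $|u|_1\le e^k(|f|_1+|g|_1)$, and $\|u\|_D\le(AR)^k|u|_1$.
\end{proof}

\subsection{Construction of the set}

\begin{proposition}\label{construct}
Let $\eps>0$. There are a compact set $K\subset Q$, sets $F_j\subset Q$, integers $q_j$, and positive numbers $h_j\to0$ and $t_j\to\infty$, such that:
\begin{enumerate}[(i)]
\item $K$ is homeomorphic to a closed ball, and its boundary is $C^\infty$ outside $E$;
\item $K\supset E\cup(X_{q_{j+1}}\times\{h_j\})$, and $q_{j+1}\ge q(h_j)$;
\item $K\subset F_j\cup\{x\in Q:0\le x_d\le3h_{j+1}\}$, and $h_{j+1}\le e^{-2jt_j}$;
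\item $G(t,F_j)\le\eps t^n$ for $t\ge t_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $q_1:=0$ and $h_1:=1/8$. Let $K_1$ be a closed ball with centre $(0,2h_1)$ and radius $\delta_0<h_1$. By Lemma~\ref{thin}(ii) we can take it so small that $\limsup t^{-n}G(t,K_1)<\eps/2$.

We construct diffeomorphisms $\psi_j$ of $\R^d$, with $\psi_1$ the identity, such that $K_j:=\psi_j(K_1)$ satisfies
\begin{equation}\label{induct}
X_{q_j}\times\{2h_j\}\subset K_j\subset\{x_d>h_j\}.
\end{equation}

\emph{The inductive step.} Suppose \eqref{induct} holds. Choose $q_{j+1}>\max(q_j,q(h_j))$. For each cube $c$ of generation $q_j$, let $p_c$ be the lowest point of $K_j$ above $x_c$. Its height lies in $(h_j,2h_j]$. Let $\Gamma_c$ be the union of the following segments:
\begin{enumerate}[(a)]
\item the segment from $p_c$ to $(x_c,h_j)$;
\item the segments from $(x_c,h_j)$ to $(x,h_j)$, for $x\in X_{q_{j+1}}\cap c$;
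\item the segments from $(x,h_j)$ to $(x,0)$, for the same $x$.
\end{enumerate}
Then $\Gamma_c$ is a connected subset of $c\times[0,2h_j]$, and $\Gamma_c\cap K_j=\{p_c\}$.

Choose $\delta_j<\min(\delta_{j-1},h_j/2)$, less than a third of the distance between any two cubes of generation $q_j$, and so small that
\begin{equation}\label{small}
\mathrm{diam}\ \psi_j^{-1}(K_j\cap\Gamma_c^{\delta_j})\le\frac1j\quad\text{for all }c,\qquad
\limsup_{t\to\infty}t^{-n}G\Big(t,\bigcup_c\Gamma_c^{\delta_j}\Big)<\frac{\eps}{2^{j+1}} .
\end{equation}
The first condition can be met by compactness. The second can be met by Lemma~\ref{thin}(ii), since there are finitely many segments and $d\ge3$.

Let $F_j$ be the union of $K_1$ and all the sets $\Gamma_c^{\delta_i}$ from the steps $i\le j$. By subadditivity there is $t_j\ge j$ for which (iv) holds. Only now do we choose the next height,
$$
h_{j+1}:=\min(h_j/4,\,e^{-2jt_j}).
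$$

Put $U_c:=\Gamma_c^{\delta_j}\cap\{x_d>h_{j+1}\}$. These sets are open, connected and pairwise disjoint, and they lie below the height $3h_j$. Each $U_c$ contains $p_c$, and hence infinitely many points of $K_j$. It also contains the points $(x,h_j)$ and $(x,2h_{j+1})$ for $x\in X_{q_{j+1}}\cap c$.

The compactly supported diffeomorphisms of a connected open subset of $\R^d$ act transitively on ordered finite sets of a given size. So there is a diffeomorphism $\Phi_j$, supported in $\bigcup_cU_c$ and preserving each $U_c$, such that $\Phi_j(K_j)$ contains all these points. Put $\psi_{j+1}:=\Phi_j\circ\psi_j$. Then \eqref{induct} holds for $j+1$, and $K_{j+1}\subset F_j$.

\emph{The limit.} The map $\Phi_j$ moves points by at most $\sqrt n\,2^{-q_j}+5h_j$. So $\psi_j$ converges uniformly to a continuous map $\psi$. Let $K:=\psi(K_1)$.

The maps $\Phi_i$ with $i>j$ are supported in $\{0<x_d<3h_{j+1}\}$, and $3h_{j+1}<h_j$. Hence $K$ coincides with $K_{j+1}$ above the height $3h_{j+1}$, and $K\subset\{x_d\ge0\}$. This proves (iii), and shows that the boundary of $K$ is smooth off $\Pi$. It also shows that $K$ contains $X_{q_{j+1}}\times\{h_j\}$. These nets accumulate at every point of $E$, so (ii) holds.

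It remains to prove that $\psi$ is injective on $K_1$ and that $K\cap\Pi=E$. Call $b\in K_1$ \emph{active} at step $j$ if $\psi_j(b)$ lies in one of the sets $U_c$ of that step.

If $b$ is not active at step $j$, then $\psi_{j+1}(b)=\psi_j(b)$ has height greater than $h_j$. This point is fixed by all later $\Phi_i$. So $\psi(b)=\psi_i(b)$ for all $i\ge j$, and $\psi(b)\notin\Pi$.

If $b$ is active at every step, let $\psi_j(b)\in U_{c_j}$. Then $\psi_{j+1}(b)$ lies in both $U_{c_j}$ and $U_{c_{j+1}}$. By the choice of $\delta_j$ this forces $c_{j+1}\subset c_j$. So $\psi(b)$ is the point $\bigcap_jc_j$ of $E$, and this point determines all the cubes $c_j$.

Now suppose $\psi(b)=\psi(b')$. If this point is off $\Pi$, then $\psi_i(b)=\psi_i(b')$ for large $i$, and $b=b'$. Otherwise $b$ and $b'$ have the same cubes $c_j$, and \eqref{small} gives $|b-b'|\le1/j$ for every $j$. Thus $\psi$ is a homeomorphism of $K_1$ onto $K$.
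\end{proof}

\subsection{Proof of Theorem~\ref{failure}}

Let $K$ be given by Proposition~\ref{construct}, and write $N(t):=N(t;K,D)$.

By \eqref{taylor}, truncation of the Taylor series approximates $u$ on $Q$ by an element of $\mathcal H_k$, with error $C(C/R)^k\|u\|_D$. So $N(t)=O(t^n)$. Also $K$ contains a ball, and the norm on $D$ of a polynomial of degree $k$ is at most $e^{O(k)}$ times its norm on that ball. So (W2), applied to $\mathcal H_k$, gives $\underline\gamma(J_{K,D})>0$.

\emph{Ranges where $N$ is small.} Let $t_j\le t\le jt_j$. Consider the subspace on which
$$
\|u\|_{F_j\cup(Q\cap\Pi)}\le e^{-t}\|u\|_D .
$$
By Lemma~\ref{thin}(i) and Proposition~\ref{construct}(iv), we can choose it of codimension at most $(a+o(1))t^n$ as $j\to\infty$, where
$$
a:=\frac1{n!\,\log^n(R/C)}+\eps .
$$
We have $|\nabla u|\le C\|u\|_D$ on $Q$, and $h_{j+1}\le e^{-2t}$. So Proposition~\ref{construct}(iii) gives $\|u\|_K\le2e^{-t}\|u\|_D$ on this subspace, for large $j$. Using (W3), at the cost of a shift of $t$ by $O(\log t)$, we obtain
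\begin{equation}\label{Nsmall}
N(t)\le(a+o(1))t^n,\qquad t_j\le t\le jt_j/2 .
\end{equation}

\emph{Ranges where $N$ is large.} Let $h_j^{-1/2}\le t\le h_j^{-1}$. With the constant of Lemma~\ref{nets}, let $k$ be the largest integer such that $Ch_j^{-1}(CR)^k<e^t$. Then $k\le t\le1/h_j$. Since $\log(1/h_j)\le2\log t$, we have $k\sim t/\log(CR)$. By Lemma~\ref{nets}, Proposition~\ref{construct}(ii) and (W2),
\begin{equation}\label{Nlarge}
N(t)\ge\dim\mathcal H_k\ge(b-o(1))t^n,\qquad b:=\frac2{n!\,\log^n(CR)} .
\end{equation}

Choose $R$ large, and then $\eps$ small, so that $b\ge\theta a$. Then \eqref{Nsmall} and \eqref{Nlarge} give
$$
\theta\,\underline\gamma(J_{K,D})\le\theta a\le b\le\overline\gamma(J_{K,D}).
$$

For the entropy use Lemma~\ref{counts}(iii). In both ranges the ratio of the endpoints tends to infinity, and $N(t)=O(t^n)$. So at the upper endpoint of either range, the earlier values of $N$ contribute $o(t^d)$ to the integral. Hence $t^{-d}H(t,J_{K,D})$ is at most $2a/d+o(1)$ at $t=jt_j/2$, and at least $2b/d-o(1)$ at $t=1/h_j$. Its lower limit is positive and its upper limit is finite, because the same is true of $t^{-n}N(t)$. \qed

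\begin{remark}\label{rem:plane}
The hypothesis $d\ge3$ enters through Lemma~\ref{thin}(ii), and it cannot be dropped. Let $D$ be a disc and $K$ a closed Jordan domain. Write a harmonic function as the sum of a holomorphic and an antiholomorphic function. This places its counting function asymptotically between twice the holomorphic one for a compact subset of the interior of $K$, and twice that for $K$. The Green capacities of such subsets increase to that of $K$. So the limit exists, by Theorem~\ref{holo} with $n=1$.
\end{remark}

\begin{remark}
The set of Theorem~\ref{failure} shows that an arbitrarily thin enlargement of a planar set can double the count. This cannot happen for a set with smooth boundary, and our construction says nothing about that case. Whether $\gamma(J_{K,D})$ exists whenever $K$ and $D$ have smooth boundaries remains open.
\end{remark}

\end{document}
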